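\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The relative class group exponent problem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the genus of a separable extension of function fields over finite fields in terms of the exponent $e$ of its relative class group; the case $e=1$ is the relative class number one problem. Up to a power of $\log e$, the genus is at most $e\Lambda_p(e)$, where $\Lambda_p(e)$ is read off from the expansion of $e$ in base $p$, the characteristic. This bound is $e^{1+o(1)}$ for almost all $e$, and it is attained up to the logarithm by the Hermitian, Suzuki, and Ree curves. We also determine the optimal bound in terms of $e$ alone: for large $e$ the genus is at most $e(e+1)/2$.
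\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{relative class group exponent problem} for function fields of curves over finite fields: how large can an extension be if its relative class group is killed by a given integer $e$? For $e=1$ this is the relative class number one problem, solved by Kedlaya \cite{part1,part2,part3}.

To state our results, let $F'/F$ be a finite separable extension of degree $d>1$ in characteristic $p$. Let $\varphi\colon C'\to C$ be the corresponding covering of curves, let $g_F,g_{F'}$ be the genera, and let $q_F,q_{F'}$ be the orders of the constant fields. The \emph{Prym variety} $A$ is the reduced identity component of the kernel of the norm map $\Res_{\FF_{q_{F'}}/\FF_{q_F}}J(C')\to J(C)$. The \emph{relative class group} is $A(\FF_{q_F})$; its order is the relative class number $h_{F'}/h_F$. When $F$ is rational with the same constants as $F'$, this is the class group of $F'$. The classification in \cite[Theorem~1.1]{part3} includes the following bound.

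\begin{theorem}[Kedlaya]\label{T:one}
If the relative class group of $F'/F$ is trivial, then $g_{F'}\le13$. Equality holds for an \'etale double covering of a curve of genus $7$ over $\FF_2$.
\end{theorem}

Arango-Pi\~neros, Chara, Hamakiotes, Kedlaya, and Rama \cite{achkr} bound $g_{F'}$ linearly in $\log(h_{F'}/h_F)$. This does not control the exponent, since a group of exponent $e$ can have order $e^{2\dim A}$. For $F$ rational, work of Madan--Madden \cite{madan-madden} and Stichtenoth \cite{stichtenoth} was sharpened by Kadets--Keliher \cite[Theorem~1.2]{kk} to $g_{F'}=O(e^2(\log 3e)^2)$. For general $F$, the bounds of \cite[Theorem~1.3]{kk} deteriorate with $d$ or with $g_F$, and \cite[Question~5.3]{kk} asks whether each exponent occurs only finitely often. (That paper uses a cokernel in place of a kernel; we treat this variant in Proposition~\ref{P:cokernel}.)

Our first result is that the size of $e$ is only part of the answer: its digits in base $p$ matter as well. Put
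\[
\Lambda_p(e):=\max_Q\frac{Q}{1+\dist(e,Q\ZZ)},
\]
where $Q$ runs over the powers of $p$ with $1\le Q\le 2e$. We have $1\le\Lambda_p(e)\le e$. For fixed $p$, this quantity is large precisely when the expansion of $e$ in base $p$ has a long run of digits $0$ or a long run of digits $p-1$.

\begin{theorem}\label{T:digits}
If the positive integer $e$ kills the relative class group of $F'/F$, then
\[
g_{F'}=O\bigl(e\,\Lambda_p(e)\,(\log 3e)^7\bigr),
\]
with an absolute implied constant. In particular:
\begin{enumerate}
\item[(a)] if $p>2e$, then $g_{F'}=O(e(\log3e)^7)$;
\item[(b)] for each $p$, and all $e$ outside a set of density $0$, we have $g_{F'}=O(e(\log3e)^9)$.
\end{enumerate}
\end{theorem}

Thus the quadratic bound can be replaced by a nearly linear one for almost all $e$; this improves on \cite{kk} even for $F$ rational. The factor $\Lambda_p(e)$ is needed. Along each of the three families of Deligne--Lusztig curves one has $g_{F'}\sim e\Lambda_p(e)$, of order $e^2$, $e^{3/2}$, and $e^{5/4}$ respectively (Table~\ref{table:DL}).

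Our second result settles the worst case. For $Q$ a power of $p$, let $H_Q$ be the Hermitian curve $x_0^{Q+1}+x_1^{Q+1}+x_2^{Q+1}=0$, of genus $Q(Q-1)/2$.

\begin{theorem}\label{T:main}
There is an absolute constant $c$ with the following property. If $e$ kills the relative class group of $F'/F$, then either
\[
g_{F'}\le \tfrac14e^2+c\,e(\log3e)^c,
\]
or $C'$ is geometrically isomorphic to $H_Q$ with $Q=e\pm1$. Consequently, for all sufficiently large $e$,
\[
g_{F'}\le \frac{e(e+1)}2 .
\]
Equality occurs for some $F'/F$ whenever $e+1$ is a prime power, and the constant $\frac14$ is best possible.
\end{theorem}

The last inequality cannot hold for every $e$, by Theorem~\ref{T:one}. Theorem~\ref{T:main} is modeled on the theorems of Ihara \cite{ihara}, R\"uck--Stichtenoth \cite{rs}, and Fuhrmann--Torres \cite{ft} on maximal curves over $\FF_{Q^2}$, whose class groups are killed by $Q+1$.

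As in \cite{madan-madden,stichtenoth,kk}, we start from the functions of low degree produced by torsion classes (\S\ref{sec:functions}). To do this uniformly in $d$ we must rule out exceptional coverings, which is the purpose of Appendix~\ref{sec:exceptional}. We then show that all of these functions are quotients of sections of one linear system, and that $e$ is a difference of two of its generic vanishing orders. From there Theorem~\ref{T:digits} follows by combining St\"ohr--Voloch theory with Castelnuovo's bound (\S\ref{sec:digits}), a combination familiar from the study of maximal curves \cite{ft}. For Theorem~\ref{T:main}, we put $C'$ on a surface of low degree, in the spirit of Halphen, and study the curves on it having very high contact with $C'$ (\S\S\ref{sec:contact}--\ref{sec:extremal}). No machine computation is used.

\section{The structure of linear systems}\label{sec:linear}

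In this section only, $C$ denotes any curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p$. A \emph{linear system of degree $\delta$} is a nonzero space $V$ of sections of a line bundle of degree $\delta$. We write $V^t$ for the span of the $t$-fold products of elements of $V$. We say that $V$ is \emph{birational} if the quotients of its elements generate $k(C)$. We use two standard results.

\begin{lemma}[{St\"ohr--Voloch \cite[\S1]{sv}}]\label{L:sv}
There is a set $\calE(V)\subseteq[0,\delta]$ of $\dim V$ integers, the \emph{orders} of $V$, with the following properties.
\begin{enumerate}
\item[(a)] Away from at most $2g(\delta+1)^2$ points (the \emph{Weierstrass points}), $\calE(V)$ is the set of vanishing orders of the nonzero elements of $V$.
\item[(b)] If $\epsilon\in\calE(V)$ and each base-$p$ digit of $\mu\ge0$ is at most the corresponding digit of $\epsilon$, then $\mu\in\calE(V)$.
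\end{enumerate}
\end{lemma}

By (a), any sum of $t$ orders of $V$ is an order of $V^t$, and a birational system has $0$ and $1$ among its orders.

\begin{lemma}[{Castelnuovo; see \cite{rathmann}, \cite[Chapter~7]{hkt} for characteristic $p$}]\label{L:cast}
If $V$ is birational of degree $\delta$, then $2g(\dim V-2)\le\delta^2$.
\end{lemma}

The next lemma imitates the use of maximal dissociated sets in additive combinatorics.

\begin{lemma}\label{L:common}
For $D\ge1$, there is a space of functions $V\ni1$, whose poles are bounded by a divisor of degree at most $2D\log_2(2D)$, such that every function of degree at most $D$ is a quotient of two elements of $V$.
\end{lemma}
\begin{proof}
Start with $V_0=k$. If some $f$ of degree at most $D$ is not a quotient of elements of $V_i$, then $V_i\cap fV_i=0$; put $V_{i+1}=V_i+fV_i$. Then $\dim V_i=2^i$, and the poles of $V_i$ are bounded by a divisor of degree at most $iD$. Hence $2^i\le iD+1\le 2^{1+i/2}D$, and the process stops with $i\le2\log_2(2D)$.
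\end{proof}

\begin{lemma}\label{L:coincide}
Suppose that $C$ is defined over $\FF_q$, with Frobenius endomorphism $\pi$. Let $\gamma\colon C\to\PP^r_k$ be nonconstant with $\deg\gamma^*\calO(1)=\delta$. Then at most $2n\delta q^{n/2}$ points $R\in C(\FF_{q^n})$ satisfy $\gamma(\pi^iR)=\gamma(R)$ for some $0<i<n$.
\end{lemma}
\begin{proof}
The maps $\gamma$ and $\gamma\circ\pi^i$ have different degrees, so some $2\times2$ minor of their coordinates is a nonzero section of a line bundle of degree $\delta(1+q^i)$. This handles $i\le n/2$. For $i>n/2$, replace $(R,i)$ by $(\pi^iR,n-i)$.
\end{proof}

\section{Functions from torsion classes}\label{sec:functions}

In \S\S\ref{sec:functions}--\ref{sec:extremal}, write $g:=g_{F'}$ and $q:=q_{F'}$, and let $e$ kill the relative class group. All implied constants are absolute. The bounds to be proved are trivial if $g$ is bounded or $g<e$, so we assume that $g$ is sufficiently large and $e\le g$.

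Fix an uncountable algebraically closed field $k\supset\FF_q$; points, divisors, and functions on $C'$ are taken over $k$. Let $\pi$ be the $q$-power Frobenius endomorphism. For a point $R$ of degree $n$ over $\FF_q$, put $P_R:=\sum_{i=0}^{n-1}\pi^iR$.

\begin{proposition}\label{P:supply}
There exist an integer $n\ge2$ with $q^n\ge g^{30}$ and $n=O(\log g\log\log g)$, an effective divisor $P_0$ of degree $n$, and a set $\calG$ of at least $q^n/(3g)$ points of degree $n$, with the following property. For each $R\in\calG$ there is a function $f_R$ with
\[
\divi(f_R)=e(P_R+P_0-B_R),
\]
where $B_R$ is effective of degree $2n$ and $R$ is not in the support of $P_0+B_R$.
\end{proposition}
\begin{proof}
By the Weil bounds, $\#C'(\FF_{q^n})=q^n+O(gq^{n/2})$, and $C$ and $C'$ have $O(gq^{n/2})$ points over proper subfields of $\FF_{q^n}$. In the first two cases below, $n$ is the least integer with $n\ge2$ and $q^n\ge g^{30}$, $P_0$ is any place of degree $n$, and we discard the points of $P_0$.

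Suppose first that $F'/F$ is constant, and let $\pi_0$ be the $q_F$-power Frobenius. The kernel of the norm map is connected, being geometrically the kernel of the sum map $J(C)^d\to J(C)$. Hence $P_R-\pi_0P_R$ lies in the relative class group. If $R$ has degree $dn$ over $\FF_{q_F}$, then $\pi_0P_R\ne P_R$, and we take $B_R=\pi_0P_R+P_0$.

Otherwise we may replace $F$ by $F\cdot\FF_q$, as this replaces the relative class group by a subgroup. So assume $q_F=q$. If $g_F\le1$, then $J(C')/A$ is isogenous to $J(C)$ and so has at most $4q$ rational points. By the pigeonhole principle, for all but $4q$ places $P$ of degree $n$ there is another such place $P'$ with $[P-P']\in A(\FF_q)$. For $P=P_R$, take $B_R=P'+P_0$.

Finally suppose $g_F\ge2$, so that $d<g$. By Proposition~\ref{P:exceptional}, some geometric component of $C'\times_CC'$ other than the diagonal is defined over $\FF_{q^\kappa}$ with $\kappa=O(\log g\log\log g)$. Let $Y$ be its normalization, and let $n\ge2$ be the least multiple of $\kappa$ with $q^n\ge g^{30}$. Both projections $Y\to C'$ have degree less than $d$, so $Y$ has genus at most $3g^2$ by Castelnuovo--Severi.

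Write $(R,R')$ for the image in $C'\times C'$ of a point of $Y(\FF_{q^n})$. Discard the $O(g^2)$ points with $R=R'$, which lie over ramification points of $\varphi$, and the $O(g^3q^{n/2})$ points for which $\varphi(R)$ has degree less than $n$. At least $q^n/2$ points remain, and for each of them $P_R$ and $P_{R'}$ are distinct places of degree $n$. Fix one, with image $(R_0,R_0')$. Since $Y$ is geometrically connected, the map
\[
Y\to J(C'),\qquad (R,R')\mapsto[R-R'-R_0+R_0']
\]
lands in $A$. Taking traces to $\FF_q$ shows that $[P_R-P_{R'}-P_{R_0}+P_{R_0'}]\in A(\FF_q)$. Take $P_0=P_{R_0'}$ and $B_R=P_{R'}+P_{R_0}$. This works for at least $q^n/(2d)-2n$ points $R$.
\end{proof}

The proofs of our bounds use the hypothesis on $e$ only through Proposition~\ref{P:supply}. Put $D:=2en$; then $\deg f_R\le D$ and $\ord_Rf_R=e$. Call a set of points \emph{sparse} if it has $O(g^{10}q^{n/2})$ elements. Since $q^{n/2}\ge g^{15}$, a sparse set cannot contain $\calG$.

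\begin{lemma}\label{L:generate}
The field $k(C')$ is generated by two functions of degree at most $D$. In particular $g\le D^2$, and so $\log g=O(\log3e)$.
\end{lemma}
\begin{proof}
Extracting $p$-th roots from one of the $f_R$ gives a separating function $u$ of degree at most $D$. By Riemann--Hurwitz and Lemma~\ref{L:coincide}, for $R\in\calG$ outside a sparse set, $u$ is unramified at $R$ and does not take the value $u(R)$ at any other point of $P_R+P_0$. Consider the map from $C'$ to the curve with function field $k(u,f_R)$. A point in the same fiber as $R$ is a zero of $f_R$ at which $u$ takes the value $u(R)$, so it equals $R$. The map is also unramified at $R$, so it has degree $1$. The bound on $g$ follows from Castelnuovo--Severi.
\end{proof}

From now on, let $V$ be the space given by Lemma~\ref{L:common} for this $D$. It is a birational linear system of degree at most
\[
\Delta:=eN,\qquad N:=4n\log_2(2D)=O\bigl((\log g)^2\log\log g\bigr).
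\]

\section{The use of order sequences}\label{sec:digits}

\begin{proof}[Proof of Theorem~\ref{T:digits}]
The Weierstrass points of $V$ form a sparse set, so some $R\in\calG$ is not one of them. Since $f_R$ is a quotient of elements of $V$, we obtain
\[
e=\epsilon-\epsilon',\qquad \epsilon,\epsilon'\in\calE(V).
\]
Let $a_j,a_j'$ be the base-$p$ digits of $\epsilon,\epsilon'$. Put $c_0=a_0+a_0'+1$, and $c_j=a_j+a_j'$ for $j>0$. Let $m=\lceil\max\{\Lambda_p(e),N\}\rceil$. By Lemma~\ref{L:sv}(b) and the fact that $0,1\in\calE(V)$, all of the integers
\begin{equation}\label{eq:sums}
\sum_jb_jp^j\qquad(0\le b_j\le mc_j)
\end{equation}
are orders of $V^{3m}$.

We claim that these integers fill the interval $[0,m(\epsilon+\epsilon'+1)]$. By induction on $j$, it suffices to check that whenever $j>0$ and $c_j\ne0$, the number $Q=p^j$ satisfies $Q\le m\sum_{i<j}c_ip^i$. Now
\[
\sum_{i<j}c_ip^i=1+(\epsilon\bmod Q)+(\epsilon'\bmod Q)\ge1+\dist(e,Q\ZZ).
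\]
If $Q\le2e$, the required inequality follows from the definition of $\Lambda_p(e)$. If $Q>2e$, then $\dist(e,Q\ZZ)=e$, while $c_j\neq0$ gives $Q\le\epsilon\le Ne$. This proves the claim.

Hence $\dim V^{3m}\ge me+2$, and Lemma~\ref{L:cast} yields
\[
g\le\frac{(3m\Delta)^2}{2me}=\tfrac92\,mN^2e\le9\,e\,\Lambda_p(e)N^3.
\]
By Lemma~\ref{L:generate}, $N^3=O((\log3e)^7)$, which gives the main bound.

Part (a) holds because $\Lambda_p(e)=1$ for $p>2e$. For (b), note that for each $Q\le2x$, the number of $e\le x$ with $Q/(1+\dist(e,Q\ZZ))>T$ is $O(x/T)$. There are $O(\log x)$ values of $Q$. Taking $T=\frac14(\log x)^2$ shows that $\Lambda_p(e)\le(\log e)^2$ for almost all $e$.
\end{proof}

\section{Contact curves}\label{sec:contact}

In this section and the next, assume in addition that $g>e^2/4$. Write $x\lesssim y$ if $x=O(y(\log g)^{c'})$ for an absolute constant $c'$, and call $x$ \emph{small} if $|x|\lesssim1$. We have $\Delta\lesssim e$ and $\sqrt g\lesssim e\le2\sqrt g$. In particular, small quantities are $o(e)$.

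\begin{lemma}\label{L:surface}
There exist a small integer $s$, an integral surface $S\subset\PP^3_k$ of degree at most $s$, and a morphism $C'\to S$ with the following properties.
\begin{enumerate}
\item[(a)] The curve $C'$ is birational to its image $\overline C$, which has degree at most $\Delta$ and is not contained in the singular locus of $S$.
\item[(b)] Every function of degree at most $D$ on $C'$ is a quotient of the restrictions of two forms of degree $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Kronecker's device of differentiating with respect to generic coefficients. Let $v_1,\dots,v_r$ be a basis of $V$. Put $x_i=\sum_j\lambda_{ij}v_j$ for $i=1,2,3$, where the $\lambda_{ij}$ are indeterminates.

By Lemma~\ref{L:cast}, $\dim V^s\le2+s^2\Delta^2/(2g)$. Since $\Delta^2/g$ is small, this is less than $\binom{s+3}3$ for some small $s$. Hence there is a nonzero polynomial $\Phi$ over $k(\lambda)$ of degree at most $s$ with $\Phi(x_1,x_2,x_3)=0$. Take $\Phi$ of least degree. By linear algebra, this degree remains least over the algebraic closure of $k(\lambda)$, so $\Phi$ is not a $p$-th power there. Thus some partial derivative $\Phi_i$ is nonzero, and $\Phi_i(x)\ne0$ by minimality. Differentiating $\Phi(x)=0$ with respect to $\lambda_{ij}$ gives
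\[
v_j=-\frac{(\partial\Phi/\partial\lambda_{ij})(x)}{\Phi_i(x)}\qquad(j=1,\dots,r).
\]
Now specialize the $\lambda_{ij}$ to general elements of $k$, and map $C'$ to $\PP^3$ by $(1:x_1:x_2:x_3)$. The displayed formulas prove birationality and (b). As $\Phi_i$ does not vanish on $\overline C$, we may take $S$ to be the component of $\Phi=0$ containing $\overline C$.
\end{proof}

Note that $\deg\overline C\ge\sqrt g$ is not small. Let $\Sigma$ be the set of points of $C'$ lying over singular points of $\overline C$ or of $S$; then $\#\Sigma\le g^2$. Call an integral curve $Z\subset S$ \emph{low} if $\deg Z\le s^3$. For $R\notin\Sigma$, let $i(Z,R)$ be the local intersection number of $Z$ and $\overline C$ on $S$ at $R$. For distinct low curves $Z,Z'$, we have
\begin{equation}\label{eq:bezout}
\sum_{R\notin\Sigma}\min\{i(Z,R),i(Z',R)\}\le b:=s^6.
\end{equation}
Indeed, if $z,z'$ are local equations at $R$, then the summand is the length of $\calO_{C',R}/(z,z')$, which is at most the length of $\calO_{S,R}/(z,z')$. Now apply B\'ezout's theorem to $Z'$ and a cone over $Z$ not containing $Z'$.

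Let $\Sigma_1$ be the union of $\Sigma$ with the Weierstrass points of the linear systems cut out on $C'$ by forms of degree $s$ and of degree $s^2$. Then $\#\Sigma_1\le g^3$.

\begin{lemma}\label{L:contact}
For each $R\notin\Sigma_1$, there is a unique low curve $X_R$ with $i(X_R,R)>b$. Moreover:
\begin{enumerate}
\item[(a)] We have $\deg X_R\le s^2$. The number $E:=i(X_R,R)$ is independent of $R$, and $E\ge e/s^2$.
\item[(b)] The space $W_R$ of forms of degree $s^2$ containing $X_R$ cuts out $X_R$ as a set, and as a scheme on the smooth locus of $S$.
\item[(c)] The $W_R$ are the fibers of a subbundle $W$ of a trivial bundle on $C'$, and $\deg W^\vee\le g^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eq:bezout}. Some point of $\calG$ lies outside $\Sigma_1$. By Lemma~\ref{L:surface}(b), the system of forms of degree $s$ therefore has an order which is at least $e$. So at every $R\notin\Sigma_1$, some form of degree $s$ vanishes to finite order at least $e$. Its divisor on $S$ has degree at most $s^2$, so has a component $X_R$ with $i(X_R,R)\ge e/s^2>b$.

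For (b), take a point $y$ and project from a general point of $\PP^3$. The line of projection through $y$ meets $X_R$ at most in $y$, and if $y$ is a smooth point of $S$, then the projection is \'etale on $S$ at $y$. So the reduced cone over $X_R$ misses $y$ if $y\notin X_R$, and it gives a local equation for $X_R$ on $S$ if $y\in X_R$ is a smooth point of $S$.

A form of degree $s^2$ not containing $X_R$ meets $S$ in low curves other than $X_R$, so it vanishes at $R$ to order at most $b':=s^3b$. A form containing $X_R$ vanishes to order at least $i(X_R,R)>b'$, and equality occurs by (b). Thus $i(X_R,R)$ is the least order exceeding $b'$ of the system of forms of degree $s^2$, which proves (a).

It also follows that $W_R$ is the kernel at $R$ of the map from the trivial bundle of forms of degree $s^2$ to the bundle of $b'$-jets of $\calO(s^2)|_{C'}$. This map has constant rank outside $\Sigma_1$; let $W$ be its kernel. The jet bundle is filtered with quotients $\calO(s^2)\otimes\omega_{C'}^{j}$ for $0\le j\le b'$. Hence the image, whose degree is $\deg W^\vee$, has degree $\lesssim g$.
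\end{proof}

The key point is that almost all of the intersection of $X_R$ with $\overline C$ is concentrated at $R$. Put $I(R):=\sum_{R'\notin\Sigma}i(X_R,R')$.

\begin{lemma}\label{L:concentrate}
There is an integer $m\ge1$ such that $e-mE$ is small. For all but finitely many $R$, the difference $I(R)-E$ is small.
\end{lemma}
\begin{proof}
We first reduce the second claim to a single well-chosen point. For $R\notin\Sigma_1$, let $\mathfrak b_R$ be the base divisor of $W_R$ on $C'$. By Lemma~\ref{L:contact}(b), $I(R)$ is the degree of the part of $\mathfrak b_R$ outside $\Sigma$.

For $T\in\Sigma$, let $\beta_T$ be the least value of $\ord_T\mathfrak b_R$ as $R$ varies. Taking the coefficient of order $\beta_T$ in the local expansion at $T$ defines a nonzero section of $W^\vee$, which vanishes at every $R$ with $\ord_T\mathfrak b_R>\beta_T$. As $W^\vee$ is globally generated, there are at most $\deg W^\vee$ such $R$. Adding these points to $\Sigma_1$ for all $T$, we obtain a set $\Sigma_2$ of at most $g^5$ points outside which $I(R)=\deg\mathfrak b_R-\sum_T\beta_T$. Since $\deg\mathfrak b_R$ is upper semicontinuous, it suffices to bound $I(R)$ for one $R\notin\Sigma_2$.

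Let $\gamma$ be the Pl\"ucker map $R\mapsto W_R$. It is nonconstant, because $R\in X_R\neq\overline C$, and it has degree at most $g^2$. Choose $R\in\calG$ such that:
\begin{itemize}
\item no conjugate of $R$ lies in $\Sigma_2$;
\item $\gamma(\pi^iR)\ne\gamma(R)$ for $0<i<n$;
\item $R$ lies on no low curve $Z$ having $i(Z,R')>b$ at some point $R'\notin\Sigma$ of $P_0$.
\end{itemize}
These conditions exclude only a sparse set. For the second this is Lemma~\ref{L:coincide}; the third involves at most $n$ curves, each meeting $\overline C$ in at most $s^3\Delta$ points. Together they ensure that $i(X_R,R')\le b$ at every zero $R'\notin\Sigma$ of $f_R$ other than $R$.

Write $f_R$ as a quotient of forms of degree $s$. Let $\sum_jm_jZ_j$ be the divisor of this quotient on the smooth locus of $S$. The $Z_j$ are distinct low curves, $\sum_j|m_j|\le2s^2$, and
\begin{equation}\label{eq:ord}
\ord_{R'}f_R=\sum_jm_j\,i(Z_j,R')\qquad(R'\notin\Sigma).
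\end{equation}
Taking $R'=R$ shows that $X_R$ is one of the $Z_j$, say $Z_1$, and that $m:=m_1$ satisfies $|e-mE|\le2s^2b$. In particular $m\ge1$.

If $R'\notin\Sigma$ is not a zero of $f_R$, then
\[
i(X_R,R')\le\sum_{j>1}|m_j|\min\{i(X_R,R'),i(Z_j,R')\}.
\]
This is clear if $i(Z_j,R')\ge i(X_R,R')$ for some $j>1$, and otherwise it follows from \eqref{eq:ord}. Summing over $R'$ and using \eqref{eq:bezout}, we obtain $I(R)\le E+2nb+2s^2b$.
\end{proof}

\section{The extremal case}\label{sec:extremal}

Let $\widetilde S$ be the minimal resolution of $S$, with canonical class $K$ and hyperplane class $H$. Let $\widetilde C$ and $\widetilde X_R$ be the strict transforms of $\overline C$ and $X_R$. By adjunction in $\PP^3$ and minimality, $(\deg S-4)H-K$ is represented by an effective divisor lying over the singular locus of $S$. Hence $K\cdot\widetilde C\le s\Delta$.

By Lemma~\ref{L:contact}(b) and (c), for $R$ in a dense open subset $U$ of $C'$, the $\widetilde X_R$ are the fibers of a divisor in $\widetilde S\times U$. We shrink $U$ as needed without comment. Let $X$ be the numerical class of these curves. Then $X^2\ge0$, and $X\cdot\widetilde C\le s^2\Delta$ because $X_R$ lies on a cone of degree at most $s^2$ not containing $\overline C$.

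As long as some point lies on all of the $\widetilde X_R$, blow it up and pass to strict transforms, keeping the same notation. This process stops because $X^2$ decreases. Each step increases $K\cdot\widetilde C$ by the multiplicity of $\widetilde C$ at the center, and decreases $X\cdot\widetilde C\geq 0$ by at least as much. So at the end we still have $K\cdot\widetilde C\lesssim e$, and the adjunction formula gives
\begin{equation}\label{eq:adjunction}
2g-\widetilde C^2\lesssim e.
\end{equation}

Each point of $\widetilde S$ now lies on only finitely many $\widetilde X_R$. In particular, a general $\widetilde X_R$ avoids the points of $\widetilde C$ lying over $\Sigma$ or over the centers. By Lemma~\ref{L:concentrate}, the number $\nu:=X\cdot\widetilde C$ therefore satisfies
\begin{equation}\label{eq:nu}
0\le\nu-E\lesssim1,\qquad |\nu-e/m|\lesssim1.
\end{equation}
Since $\nu<2E$, distinct points $R\in U$ give distinct curves $\widetilde X_R$.

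\begin{lemma}\label{L:positive}
We have $X^2\ge1$.
\end{lemma}
\begin{proof}
Otherwise the $\widetilde X_R$ are pairwise disjoint. Let $H_0$ be a component of a general hyperplane section with $H_0\cdot X>0$; its geometric genus is at most $s^2$. The curve $\{(y,R)\in H_0\times U:y\in\widetilde X_R\}$ has a component dominating $U$. This component maps injectively to $H_0$, so it has the same geometric genus as $H_0$. Hence $g\le s^2$, a contradiction.
\end{proof}

\begin{lemma}\label{L:plane}
If $X^2=1$, then there is a birational morphism $\widetilde S\to\PP^2$ under which the $\widetilde X_R$ are pullbacks of lines.
\end{lemma}
\begin{proof}
We first show that some $\widetilde X_T$ is rational. Suppose instead that for every $T\in U$, the normalization $Y_T$ of $\widetilde X_T$ has positive genus. For $R\ne T$, the curves $\widetilde X_R$ and $\widetilde X_T$ meet transversely at a single point. Sending $R$ to this point defines a nonconstant morphism $u_T\colon C'\to Y_T$.

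Since $Y_T$ embeds into its Jacobian, the partition of $C'$ into fibers of $u_T$ is determined by the kernel of $J(C')\to J(Y_T)$. An abelian variety has only countably many closed subgroups, and $k$ is uncountable. So infinitely many $T$ give the same partition. If distinct points $R,R'\in U$ were in the same part, then the point $\widetilde X_R\cap\widetilde X_{R'}$ would lie on infinitely many $\widetilde X_T$, which is impossible. Hence for these $T$, the map $u_T$ is injective on $U$, and so $Y_T$ has genus $g$. This contradicts $\deg X_T\le s^2$.

The Albanese map of $\widetilde S$ thus contracts a curve of positive self-intersection, and so is constant by the Hodge index theorem. It follows that the $\widetilde X_R$ are linearly equivalent. They span a basepoint-free linear system of self-intersection $1$, which defines the desired morphism.
\end{proof}

\begin{lemma}\label{L:hermitian}
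If $X^2=1$, then $C'\cong H_Q$ over $k$, with $Q=e\pm1$.
\end{lemma}
\begin{proof}
By the Hodge index theorem, $\nu^2\ge\widetilde C^2\ge(\frac12-o(1))e^2$. So $m=1$ in \eqref{eq:nu}, and both $\nu-e$ and $E-e$ are small. By Lemma~\ref{L:plane}, $C'$ is birational to a plane curve of degree $\nu$ with orders $0,1,E$. Lemma~\ref{L:sv}(b) shows that $Q:=E$ is a power of $p$.

We next recall an argument from \cite{gv}. Choose affine coordinates $x,y$ on the plane with $x$ separating on $C'$. The Hasse derivatives of $y$ with respect to $x$ of orders $2,\dots,Q-1$ vanish. Hence those of $y':=dy/dx$ and of $y-xy'$ of orders $1,\dots,Q-1$ vanish, and these two functions are $Q$-th powers. That is,
\begin{equation}\label{eq:gauss}
y=z_0^Q+z_1^Qx,\qquad z_0^Q=y-xy',\quad z_1^Q=y'.
\end{equation}

Let $w$ be one of $z_0$, $z_1$, $z_0+z_1$, and suppose that it is nonconstant. We claim that $w$ is a quotient of two linear forms on the plane. Put $\rho:=2g/\nu^2\in[\frac13,1]$. The differentials $dx$, $dy$, $y\,dx-x\,dy$ are sections of $\omega_{C'}(2)$, so
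\[
\deg w\le\frac{2g-2+2\nu}{Q}=(\rho+o(1))\nu\le D.
\]
By Lemma~\ref{L:surface}(b), $w$ extends to a quotient of two forms of degree $s$ on $S$. As a function on $\PP^2$, this is a quotient of coprime forms of some degree $t\geq1$.

Let $M$ be the moving part of the corresponding pencil on $\widetilde S$, and blow up its base points. Since initially $M\cdot\widetilde C\le s\Delta$, the argument for \eqref{eq:adjunction} shows that \eqref{eq:adjunction} remains valid. Now $M^2=0$, $M\cdot X=t$, and $M\cdot\widetilde C=\deg w$. The Hodge index theorem for $\rho X+M$ and $\widetilde C$ gives
\[
(\rho^2+2\rho t)(\rho-o(1))\le(2\rho+o(1))^2.
\]
For $t\ge2$ this would force $\rho=o(1)$. So $t=1$, as claimed.

Thus $z_0$, $z_1$, and their sum are all quotients of linear forms. As $\nu>3$, the relation among these three quotients holds on all of $\PP^2$. Hence $z_0$ and $z_1$ cannot have different polar lines, and we may write $z_0=\ell_0/\ell_2$, $z_1=\ell_1/\ell_2$ with $\ell_i$ linear. By \eqref{eq:gauss}, the plane model of $C'$ is a component of the curve
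\[
\ell_0^Qx_0+\ell_1^Qx_1-\ell_2^Qx_2=0.
\]
If the $\ell_i$ had a common zero, it would be a point of multiplicity at least $Q$ on this curve of degree $Q+1$, and every component would be rational. So the $\ell_i$ are independent. By the Lang--Steinberg theorem, every invertible matrix has the form $(a_{ji}^Q)(a_{ij})$, so a change of coordinates carries the curve to $H_Q$. As $H_Q$ is smooth, $C'\cong H_Q$.

It remains to compare $Q$ with $e$. The tangent line to $H_Q$ at a point $T$ cuts out the divisor $QT+\tau(T)$, where the bijection $\tau$ raises coordinates to the power $Q^2$. Take $R\in\calG$ and put $B=P_R+P_0-B_R\ne0$. Both $eB$ and $QB+\tau(B)$ are principal, so $(Q-e)B+\tau(B)$ is principal. The positive part of this divisor has small degree, whereas a smooth plane curve of degree $Q+1$ has gonality $Q$ \cite{hartshorne}. Hence $(Q-e)B+\tau(B)=0$. Comparing the sums of the absolute values of the coefficients gives $|Q-e|=1$.
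\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $g$ is large and $g>e^2/4$. By Lemmas~\ref{L:positive} and~\ref{L:hermitian}, either $C'$ is geometrically isomorphic to $H_{e\pm1}$, or $X^2\ge2$. In the latter case $\widetilde C^2\le\nu^2/2$ by the Hodge index theorem. Then \eqref{eq:adjunction} and \eqref{eq:nu} give $g-e^2/4\lesssim e$, and we conclude using $\log g=O(\log3e)$.

For sharpness, let $C$ be a maximal curve over $\FF_{Q^2}$, so that Frobenius acts on $J(C)$ as $-Q$. For the constant quadratic extension, $A$ is the quadratic twist of $J(C)$. Thus the relative class group is $A[Q-1]$, of exponent $e=Q-1$. Taking $C=H_Q$ gives $g=e(e+1)/2$. For $Q$ odd, taking $C$ to be the maximal curve $y^{(Q+1)/2}=x^Q+x$ gives $g=e^2/4$.
\end{proof}

\begin{remark}
The value $e(e+1)/2$ is also attained without extending constants. Let $C'$ be the twist of $H_Q$ over $\FF_{Q^2}$ by an involution $\sigma$, and let $C=H_Q/\langle\sigma\rangle$. Frobenius acts on $J(C')$ as $-Q\sigma$, and hence on $A$ as $Q$.
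\end{remark}

\section{Towards a classification for general exponents}\label{sec:towards}

Table~\ref{table:DL} lists the Deligne--Lusztig curves \cite[Chapter~12]{hkt}, each viewed as a covering of $\PP^1$. Their Frobenius endomorphisms are killed by $T+Q$, $T^2+2q_0T+q$, and $(T^2+q)(T^2+3q_0T+q)$ respectively. So in each case the class group is killed by the value $e$ of this polynomial at $1$. The values of $\Lambda_p(e)$ are read off from the digits of $e$, and in all three families $g_{F'}/(e\Lambda_p(e))\to1$.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
Curve & Size of base field & $e$ & $\Lambda_p(e)$ & Genus\\
\hline
Hermitian & $Q^2$ & $Q+1$ & $Q/2$ & $Q(Q-1)/2$\\
Suzuki & $q=2q_0^2$ & $q+2q_0+1$ & $q_0$ & $q_0(q-1)$\\
Ree & $q=3q_0^2$ & $(q+1)(q+3q_0+1)$ & $3q_0/2$ & $\frac32q_0(q-1)(q+q_0+1)$
\end{tabular}
\medskip
\caption{Curves attaining the bound of Theorem~\ref{T:digits} up to the logarithmic factor ($Q$ and $q_0$ are large powers of $p$).}
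\label{table:DL}
\end{table}

Our results also apply to the version of the relative class group used in \cite{kk}.

\begin{proposition}\label{P:cokernel}
Suppose that $q_F=q_{F'}$ and that $e_1$ kills $\Pic^0(C')/\varphi^*\Pic^0(C)$. Then the conclusions of Theorem~\ref{T:digits} and the upper bounds of Theorem~\ref{T:main} hold with $e=e_1^2$. If $F'/F$ is Galois, they hold with $e=e_1$.
\end{proposition}
\begin{proof}
We may enlarge $F$ so that $F'/F$ has no proper intermediate field. Suppose that $F'/F$ is Galois. If $g_F\le1$, run the proof of Proposition~\ref{P:supply} with the pigeonhole principle applied to the classes $e_1[P-P_0]\in\varphi^*\Pic^0(C)$. If $g_F\ge2$, take $Y$ to be the graph of an automorphism $\sigma\ne1$ of $F'/F$, noting that $e_1(1-\sigma)$ kills $\Pic^0(C')$. Either way, Proposition~\ref{P:supply} holds with $e=e_1$, and hence also with $e=e_1^2$.

If $F'/F$ is not Galois, it has no nontrivial abelian subextension, so $\varphi_*\colon\Pic^0(C')\to\Pic^0(C)$ is surjective by class field theory. From $e_1y=\varphi^*z$ we get $e_1\varphi_*y=dz$. Thus $e_1$ kills $\Pic^0(C)/d\Pic^0(C)$, and hence also the isomorphic group $\Pic^0(C)[d]$. For $y\in A(\FF_q)$ we then have $dz=0$, so $e_1z=0$ and $e_1^2y=0$.
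\end{proof}

This answers \cite[Question~5.3]{kk} affirmatively. Indeed, $g_{F'}$ is bounded in terms of $e_1$; then $q$ is bounded because $(\sqrt q-1)^{2\dim A}\le h_{F'}/h_F\le e_1^{2g_{F'}}$; and for $g_F\ge2$ this leaves finitely many separable coverings.

Several questions remain open. Our constants are effective, but we have not computed them, and we do not obtain a list like that of \cite{part3} for any particular $e>1$. We do not know whether the logarithmic factor in Theorem~\ref{T:digits} can be removed, nor whether the bound in part (b) is close to the truth for typical $e$. Finally, for maximal curves much is known below the threshold $e^2/4$ (see \cite{tafazolian} and its references). It would be interesting to decide whether, for fixed $\varepsilon>0$ and large $e$, every $C'$ with $g_{F'}>\varepsilon e^2$ is geometrically a maximal curve.

\appendix

\section{Exceptional coverings}\label{sec:exceptional}

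A covering is \emph{exceptional} over a finite field if the diagonal is the only geometric component of $C'\times_CC'$ defined over that field; see \cite{gtz}. We show that a covering whose relative class group has small exponent cannot stay exceptional over many constant extensions.

\begin{proposition}\label{P:exceptional}
Suppose that $q_F=q_{F'}=q$, that $g_{F'}>g_F$, and that $e$ kills $A(\FF_q)$. Let $\kappa$ be the least positive integer such that $C'\to C$ is not exceptional over $\FF_{q^\kappa}$. Then
\[
\kappa\log q\le6+2(\log_2\kappa+4)\log e.
\]
In particular, $\kappa=O(\log(3e)\log\log(16e))$.
\end{proposition}
\begin{proof}
Let $\pi$ be the Frobenius of $A$. The separable isogeny $1-\pi$ has kernel $A(\FF_q)$, so multiplication by $e$ factors through it. Hence $e/(1-\alpha)$ is an algebraic integer for every Frobenius eigenvalue $\alpha$ of $A$. We will find many eigenvalues which differ by roots of unity.

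Let $\Gamma$ be the Galois group of the Galois closure of $F'/F$, acting on the set $\Omega$ of conjugate embeddings of $F'$. Let $G$ be the subgroup fixing the constants, and let $\phi\in\Gamma/G$ be the Frobenius. The group $G$ is transitive on $\Omega$, and its orbits on $\Omega^2$ correspond to the geometric components of $C'\times_CC'$. The average number of fixed points of the elements of the coset $\phi^j$ on a $\Gamma$-set is the number of $G$-orbits stable under $\phi^j$. For $0<j<\kappa$, this average is $1$ for both $\Omega$ and $\Omega^2$. So every element of such a coset has exactly one fixed point on $\Omega$. In other words, if $1+\theta$ is the permutation character of $\Omega$, then $\theta$ vanishes on these cosets.

The Artin $L$-function of $\theta$ is $\prod_\alpha(1-\alpha T)$, taken over the eigenvalues of $A$. No constituent of $\theta$ has $G$-invariants, so by Weil's theorem their $L$-functions are polynomials. Choose an irreducible constituent $\chi$ whose $L$-function has an inverse root $\alpha$. For each character $\psi$ of $\Gamma/G$, let $m_\psi$ be the multiplicity of $\chi\psi$ in $\theta$. If $m_\psi>0$, then $\alpha\psi(\phi)$ is an eigenvalue of $A$. By orthogonality on $\Gamma/G$,
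\[
\sum_\psi m_\psi\psi(\phi)^j=\frac1{\#G}\sum_{x\in\phi^j}\theta(x)\overline{\chi(x)}=0\qquad(0<j<\kappa).
\]
After normalizing, we obtain positive rational weights $w_\zeta$ with sum $1$ on a finite set of roots of unity, such that each $\alpha\zeta$ is an eigenvalue of $A$ and $\sum_\zeta w_\zeta\zeta^j=0$ for $0<|j|<\kappa$. Each weight is at most $1/\kappa$, because for any $\zeta_0$ in this set,
\[
\kappa^2w_{\zeta_0}\le\sum_\zeta w_\zeta\Bigl|\sum_{j=0}^{\kappa-1}(\zeta/\zeta_0)^j\Bigr|^2=\kappa.
\]

We now apply the product formula to the numbers $1-\alpha\zeta$. In every complex embedding $|\alpha|=\sqrt q$, and expanding the logarithm gives
\begin{equation}\label{eq:arch}
\sum_\zeta w_\zeta\log|1-\alpha\zeta|\ge\tfrac12\log q-\sum_{j\ge\kappa}\frac{q^{-j/2}}j\ge\tfrac12\log q-\frac3\kappa.
\end{equation}

Next let $v$ be a valuation above a prime $\ell$, with $v(\ell)=1$. We claim that
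\begin{equation}\label{eq:nonarch}
\sum_\zeta w_\zeta\,v(1-\alpha\zeta)\le\frac{\log_2\kappa+4}\kappa\,v(e).
\end{equation}
Let $\zeta_0$ maximize $v(1-\alpha\zeta)$. We may assume that the maximum is positive, so that $v(\alpha)=0$ and $v(e)\ge1$. The term $\zeta_0$ contributes at most $v(e)/\kappa$. For $\zeta\ne\zeta_0$ we have $v(1-\alpha\zeta)\le v(1-\zeta/\zeta_0)$, which is zero unless $\zeta/\zeta_0$ has order $\ell^j$ for some $j\ge1$. There are $t_j=\ell^{j-1}(\ell-1)\ge2^{j-1}$ roots of unity $\xi$ of that order, each with $v(1-\xi)=1/t_j$. So together they contribute at most $\min\{1/\kappa,2^{1-j}\}$. The sum of this over $j$ is at most $(\log_2\kappa+3)/\kappa$, which proves \eqref{eq:nonarch}.

Combining \eqref{eq:arch} and \eqref{eq:nonarch} by the product formula yields $\frac12\log q-\frac3\kappa\le\frac{\log_2\kappa+4}{\kappa}\log e$, as desired.
\end{proof}

\end{document}
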